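\documentclass[pra,10pt,notitlepage,tightenlines,amsmath,amssymb,eqsecnum]{revtex4-1}
\usepackage{bm,hyperref}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Spatial entanglement of anisotropic Bose-Einstein condensates across the dimensional crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entanglement between the transverse and longitudinal coordinates of a repulsive Bose-Einstein condensate without assuming that the interaction is weak on the transverse energy scale. For arbitrary convex transverse and longitudinal potentials, we prove that the three-dimensional Gross-Pitaevskii ground state is close to a wave function built from transverse nonlinear ground states. The error bound is explicit and improves with increasing atom number. For harmonic traps, we find the leading behavior of every Schmidt coefficient in the reduced-dimension regime, and we show that at large atom number the purity saturates at $6235/6144-315\zeta(3)/4096\simeq0.922$, for cigars and pancakes alike. We also prove that the entanglement is bounded at every atom number and aspect ratio: the optimal product state has fidelity above $3/4$ in harmonic traps and at least $(2/e)^3$ in convex traps.
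\end{abstract}

\maketitle

% =====================================================================
\section{Introduction}

A Bose-Einstein condensate (BEC) in a cigar- or pancake-shaped trap behaves as a one- or two-dimensional gas when its interaction energy is too small to excite the tightly confined (transverse) motion~\cite{gorlitz}. As atoms are added, the cloud swells transversely, and it swells most where it is densest. The transverse profile then depends on the longitudinal position, so the mean field becomes entangled between the two sets of coordinates. This entanglement limits the accuracy of any description by a single longitudinal wave function times a fixed transverse one.

Tacla and Caves quantified the effect with a perturbative Schmidt decomposition of the three-dimensional (3D) Gross-Pitaevskii (GP) ground state~\cite{tacla11,tacla13}. They obtained the first two Schmidt terms and a formula for the purity, for atom numbers $N$ well below a critical number $N_T$. They observed numerically that the entanglement stays small at fairly strong nonlinearity, and they left the nonperturbative crossover open. The density profile in the crossover is usually treated with effective equations~\cite{salasnich,gerbier,munozmateo} or with the local-density approximation of Menotti and Stringari~\cite{menotti}; these treatments do not supply error bounds. The rigorous results we know of concern the two ends of the crossover, where the transverse motion is either frozen~\cite{lsy04,schnee} or in the Thomas-Fermi (TF) regime~\cite{lsy00}.

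In this paper we remove the restriction $N\ll N_T$. We start from the local-density construction of~\cite{menotti} and prove that it approximates the full 3D wave function, and hence its Schmidt spectrum, uniformly through the crossover (Sec.~\ref{sec:bound}). At the reduced-dimension end we obtain the leading term of every Schmidt coefficient, the result of~\cite{tacla13} being the first nontrivial case. At the 3D end we calculate the limiting purity in closed form. Finally, we bound the entanglement of the exact GP ground state by constants that depend on neither the atom number nor the aspect ratio (Sec.~\ref{sec:properties}). The longer proofs are in the appendices.

% =====================================================================
\section{Crossover model}\label{sec:model}

We follow the notation of~\cite{tacla13} and set $\hbar=M=1$. The trap is $V=V_T(\bm\rho)+V_L(\bm r)$, with $d=1$ or $2$ longitudinal and $D=3-d$ transverse dimensions. Throughout, $V_T$ and $V_L$ are finite and convex, have minimum value zero, and tend to infinity at large distances. We call such a trap \emph{convex}. The interaction is repulsive, $\tilde g=4\pi a(N-1)>0$. The bare Hamiltonian $H_T=-\frac12\nabla_T^2+V_T$ has eigenfunctions $\xi_n$ and energies $E_n$, and we write $K=H_T-E_0\ge0$. The ground state of $H_L=-\frac12\nabla_L^2+V_L$ is $\varphi_0$, with energy $\varepsilon_L$.

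The condensate mean field $\psi$ is the normalized minimizer of
\begin{equation}
\cE[\psi]=\cE_0[\psi]+\tfrac12\|\nabla_L\psi\|^2,\qquad
\cE_0[\psi]=\langle\psi|K+V_L|\psi\rangle+\frac{\tilde g}{2}\int\psi^4,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. We use three known facts.
\begin{enumerate}
\item[(i)] The minimizer is unique up to a phase and can be taken strictly positive. It is continuously differentiable, and for convex $V$ it is log-concave, meaning that $\ln\psi$ is concave (Theorem~2.1 and Proposition~2.2 of~\cite{lsy00}).
\item[(ii)] Integrating a log-concave function over some of its variables gives a log-concave function of the others~\cite{prekopa}.
\item[(iii)] Each kinetic term $\int(\partial_i\sqrt p\,)^2$ is a convex functional of the density $p$~\cite{liebloss}.
\end{enumerate}

In the Schmidt decomposition $\psi=\sum_{n\ge0}\sqrt{\lambda_n}\,\chi_n(\bm\rho)\phi_n(\bm r)$, both bases are orthonormal and $\lambda_0\ge\lambda_1\ge\cdots$. The purity of either reduced density matrix is $\Pi=\sum_n\lambda_n^2$. The largest fidelity of $\psi$ with a product state is $\lambda_0$, and the smallest squared distance from $\psi$ to a sum of $k$ products is $\sum_{n\ge k}\lambda_n$. If $\Psi$ is another real normalized state, with Schmidt coefficients $\bar\lambda_n$, von Neumann's trace inequality gives
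\begin{equation}\label{mirsky}
\sum_n\Big(\sqrt{\lambda_n}-\sqrt{\bar\lambda_n}\Big)^2\le\|\psi-\Psi\|^2=2\big(1-\braket{\psi}{\Psi}\big).
\end{equation}

The model keeps the transverse problem exact and drops only the longitudinal kinetic energy. Let $u_s(\bm\rho)\ge0$ minimize
\begin{equation}
F_s[f]=\langle f|K-s|f\rangle+\frac12\int d^D\!\rho\,f^4
\end{equation}
with no constraint on the norm. A minimizer exists because $V_T$ is confining. For $s\le0$ it vanishes, and for $s>0$ it is a positive solution of
\begin{equation}\label{transverse}
(K+u_s^2)u_s=s\,u_s.
\end{equation}
A positive eigenfunction is a ground state, so $K+u_s^2-s\ge0$ in both cases. Moreover, $F_s[u_s]=-\frac12\int u_s^4$ and
\begin{equation}\label{identity}
F_s[f]-F_s[u_s]=\langle f|K+u_s^2-s|f\rangle+\tfrac12\|f^2-u_s^2\|^2.
\end{equation}
This identity holds for any positive solution of Eq.~(\ref{transverse}), which is therefore unique. By uniqueness and compactness, $u_s$ is continuous in $s$. The mass $m(s)=\|u_s\|^2$ is the slope of the convex function $-F_s[u_s]$, and for $s>0$ it increases strictly and without bound.

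We now define
\begin{equation}
U_\mu(\bm\rho,\bm r)=u_{\mu-V_L(\bm r)}(\bm\rho),\qquad
\cM(\mu)=\|U_\mu\|^2=\int d^dr\;m\big(\mu-V_L(\bm r)\big).
\end{equation}
The \emph{crossover state} is
\begin{equation}\label{Psi}
\Psi=U_{\bar\mu}/\sqrt{\tilde g},\qquad\text{where }\cM(\bar\mu)=\tilde g.
\end{equation}
The number $\bar\mu$ is the model's longitudinal chemical potential, and it increases with $N$. For a harmonic cigar, the longitudinal density of $\Psi$ is that of~\cite{menotti}. Bars denote quantities calculated from $\Psi$. In particular, $\bar\lambda_n$ and $\bar\phi_n$ are the eigenvalues and eigenfunctions of
\begin{equation}\label{kernel}
\bar n_L(\bm r,\bm r')=\tilde g^{-1}\braket{u_{\bar\mu-V_L(\bm r)}}{u_{\bar\mu-V_L(\bm r')}}.
\end{equation}

Integrating Eq.~(\ref{identity}) over $\bm r$, with $f=\sqrt{\tilde g}\,\psi$, gives
\begin{equation}\label{coercive}
\Delta\cE\equiv\cE[\psi]-\cE_0[\Psi]\ge\cE_0[\psi]-\cE_0[\Psi]\ge\frac{\tilde g}{2}\|\psi^2-\Psi^2\|^2.
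\end{equation}
Multiplying Eq.~(\ref{transverse}) by $u_s$ and integrating gives
\begin{equation}\label{mubar}
\bar\mu=\langle\Psi|K+V_L|\Psi\rangle+\tilde g\bar\eta,\qquad\bar\eta=\int\Psi^4.
\end{equation}

% =====================================================================
\section{Longitudinal Thomas-Fermi approximation at arbitrary atom number}\label{sec:bound}

The accuracy of the crossover state is controlled by the parameter
\begin{equation}\label{delta}
\delta=\begin{cases}
(\varepsilon_L/\bar\mu)^{1/2},&\text{$V_L$ harmonic},\\
2(\varepsilon_L/\bar\mu)^{1/6},&\text{any other convex $V_L$}.
\end{cases}
\end{equation}
In Appendix~\ref{ap:validity} we prove that \emph{for every convex trap and every atom number with $\delta\le1$,}
\begin{equation}\label{main}
\braket{\psi}{\Psi}\ge1-8\delta,\qquad 0\le\Delta\cE\le\delta^2\bar\mu.
\end{equation}
For harmonic $V_L$, the energy bound reads $\Delta\cE\le\varepsilon_L$ and holds for all $\delta$.

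The transverse trap enters these bounds only through $\bar\mu$, and there is no upper critical atom number. Whereas the expansion of~\cite{tacla13} deteriorates as $N$ grows, Eq.~(\ref{main}) improves. The leading eigenfunction of the kernel~(\ref{kernel}) is thus an asymptotically optimal reduced-dimension mean field throughout the crossover. Indeed, Eqs.~(\ref{mirsky}) and~(\ref{main}) give $\braket{\bar\chi_0\bar\phi_0}{\psi}\ge\sqrt{\lambda_0}-2\|\psi-\Psi\|\ge\sqrt{\lambda_0}-8\sqrt\delta$.

For the Schmidt spectrum, the lower limit on the atom number can be removed as well. \emph{If $V_L$ is harmonic and $V_T$ is convex, then for every $N$,}
\begin{equation}\label{uniform}
\sum_n\Big(\sqrt{\lambda_n}-\sqrt{\bar\lambda_n}\Big)^2\le10\,x^{1/3},\qquad x=\frac{\varepsilon_L}{E_1-E_0}.
\end{equation}
The sum never exceeds 2, so we may assume $x\le1$. If $\bar\mu\ge4x^{1/3}(E_1-E_0)$, then $\delta\le x^{1/3}/2$, and the sum is at most $16\delta\le8x^{1/3}$. Otherwise, note that Eq.~(\ref{mubar}) and $\Delta\cE\le\varepsilon_L$ give $\langle K\rangle\le\bar\mu+\varepsilon_L$ in both states. The weight outside the transverse mode $\xi_0$ is at most $\langle K\rangle/(E_1-E_0)$, so $\lambda_0$ and $\bar\lambda_0$ are both at least $1-5x^{1/3}$. The sum is at most $2-2(\lambda_0\bar\lambda_0)^{1/2}$, and Eq.~(\ref{uniform}) follows.

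For harmonic traps with frequencies $\omega_T$ and $\omega_L$, we have $x=d\,\omega_L/2\omega_T$. Rescaling $\bm\rho$ and $\bm r$ does not change the Schmidt coefficients. It shows that $\bar\mu/\omega_T$ and all the $\bar\lambda_n$ depend only on $d$ and on $\tilde g\,\omega_L^d\,\omega_T^{1/2-d}$, which is a constant multiple of $(N-1)/(N_T-1)$. Equation~(\ref{uniform}) therefore shows that, as the anisotropy grows, the whole Schmidt spectrum collapses onto a function of this one variable, uniformly in $N$. A collapse of this kind was seen numerically in~\cite{tacla13}.

% =====================================================================
\section{Ground-state properties}\label{sec:properties}

\subsection{Chemical potential and average density}

The average density per atom is $\eta=\int\psi^4$, and the exact longitudinal chemical potential is $\mu_L=\cE[\psi]+\tilde g\eta/2$. Equation~(\ref{mubar}) gives $\bar\mu=\cE_0[\Psi]+\tilde g\bar\eta/2$. Together with Eq.~(\ref{PM}) of Appendix~\ref{ap:validity}, it also gives $\bar\mu/8\le\tilde g\bar\eta\le\bar\mu$. By Eqs.~(\ref{coercive}) and~(\ref{main}), $|\sqrt\eta-\sqrt{\bar\eta}|\le\|\psi^2-\Psi^2\|\le4\delta\sqrt{\bar\eta}$. Hence, for $\delta\le1$,
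\begin{equation}
\left|\frac{\eta}{\bar\eta}-1\right|\le8\delta+16\delta^2,\qquad
\left|\frac{\mu_L}{\bar\mu}-1\right|\le4\delta+9\delta^2 .
\end{equation}
Both quantities are thus obtained with a relative error that stays small however large $N/N_T$ is.

\subsection{Schmidt spectrum in the reduced-dimension regime}\label{sub:weak}

Let $V_T=\rho^2/2$, so that energies are in units of $\omega_T$, and let $V_L=\frac12k|\bm r|^q$ with $q\ge1$. At fixed $\bar\mu$ the $\bar\lambda_n$ do not depend on $k$, and by Eq.~(\ref{main}) they are the limits of the exact $\lambda_n$ as $k\to0$. The reduced-dimension regime is $\bar\mu\ll1$.

We show in Appendix~\ref{ap:series} that for small $s$ there is a convergent expansion
\begin{equation}\label{series}
u_s=\sqrt s\,\sum_{j=0}^\infty s^jw_j,
\end{equation}
and that the functions $w_j(\bm\rho)$ are linearly independent. Let $w_n^\perp$ be the part of $w_n$ orthogonal to $w_0,\dots,w_{n-1}$, and let $\gamma_n=\|w_n^\perp\|^2/\|w_0\|^2>0$.

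Set $t=1-V_L/\bar\mu$ and $b=d/q$, and let $\phi_{00}\propto\sqrt t$ be the normalized longitudinal TF profile, supported on $t\ge0$. Under the distribution $\phi_{00}^2$, the variable $t$ has density proportional to $t(1-t)^{b-1}$ on $[0,1]$. The monic orthogonal polynomials $J_n(t)$ of this distribution are Jacobi polynomials, with squared norms
\begin{equation}
h_n=\frac{n!\,(2)_n\,(b)_n}{(b+2)_{2n}\,(n+b+1)_n},
\end{equation}
where $(\cdot)_n$ is the Pochhammer symbol. \emph{For each fixed $n$, as $\bar\mu\to0$,}
\begin{equation}\label{hierarchy}
\bar\lambda_n=\gamma_nh_n\,\bar\mu^{2n}\big[1+O(\bar\mu)\big].
\end{equation}
\emph{Up to signs and errors that vanish in norm, the Schmidt functions are $\bar\chi_n=w_n^\perp/\|w_n^\perp\|$ and $\bar\phi_n=\phi_{00}J_n(t)/\sqrt{h_n}$.}

The mechanism is the one known for kernel matrices in the flat limit~\cite{barthelme}. Regarded as an operator, $\Psi$ is proportional to $A=\sum_j\bar\mu^j|w_j\rangle\langle\phi_{00}t^j|$. The product $\sigma_0\cdots\sigma_n$ of its largest singular values is the operator norm of
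\begin{equation}
\wedge^{n+1}A=\sum_{j_0<\dots<j_n}\bar\mu^{\,j_0+\dots+j_n}\,
|w_{j_0}\wedge\dots\wedge w_{j_n}\rangle\langle\phi_{00}t^{j_0}\wedge\dots\wedge\phi_{00}t^{j_n}|.
\end{equation}
This series converges absolutely for small $\bar\mu$, because $\|w_j\|$ grows at most geometrically and $\|\phi_{00}t^j\|\le1$. Its lowest-order term has $(j_0,\dots,j_n)=(0,\dots,n)$ and is nonzero. Therefore
\begin{equation}
\sigma_0\cdots\sigma_n=\big[1+O(\bar\mu)\big]\prod_{j=0}^n\bar\mu^j\,\|w_j^\perp\|\sqrt{h_j}.
\end{equation}
Taking ratios of successive products and normalizing gives Eq.~(\ref{hierarchy}). The lowest-order term has rank one, so the leading singular vectors of $\wedge^{n+1}A$ approach its two factors. The spans of the first $n+1$ Schmidt functions thus approach the spans of $w_0,\dots,w_n$ and of $\phi_{00},\dots,\phi_{00}t^n$. Since this holds for every $n$, it identifies the Schmidt functions.

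For a harmonic cigar, $h_1=8/175$ and $h_2=64/24255$. With $\gamma_1$ and $\gamma_2$ from Appendix~\ref{ap:series},
\begin{equation}
\bar\lambda_1\simeq\frac{2}{175}\,{\rm Li}_2(1/4)\,\bar\mu^2,\qquad
\bar\lambda_2\simeq1.1\times10^{-5}\,\bar\mu^4 .
\end{equation}
The first expression agrees with the coefficient found in~\cite{tacla11,tacla13}. Those papers assume that successive Schmidt terms are of successively higher order. Equation~(\ref{hierarchy}) establishes this ordering in the longitudinal TF limit and shows that no order is missing.

\subsection{Saturation of the spatial entanglement}

The perturbative purity $1-2\lambda_1$ decreases without limit as $N$ grows, but the true purity does not. In a harmonic trap, let $\psi_{\rm TF}=[(\mu_{\rm TF}-V)_+/\tilde g]^{1/2}$ be the normalized 3D TF state, where $(y)_+=\max(y,0)$. It is known that $\psi$ approaches $\psi_{\rm TF}$ at large $N$~\cite{lsy00}. Appendix~\ref{ap:purity} gives a version that is uniform in the aspect ratio,
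\begin{equation}\label{TFbound}
\min\big\{\braket{\psi}{\psi_{\rm TF}},\braket{\Psi}{\psi_{\rm TF}}\big\}\ge1-\sqrt{5(E_0+\varepsilon_L)/\mu_{\rm TF}}.
\end{equation}
Rescaling the axes turns $\psi_{\rm TF}$ into a multiple of $(1-|\bm x|^2)_+^{1/2}$. For both cigars and pancakes, the bipartition separates one axis from the other two, so the two geometries have the same limiting Schmidt spectrum. We evaluate its purity in Appendix~\ref{ap:purity}. \emph{In every harmonic trap,}
\begin{equation}\label{saturation}
\lim_{N\to\infty}\Pi=\lim_{N\to\infty}\bar\Pi=\Pi_\infty=\frac{6235}{6144}-\frac{315}{4096}\,\zeta(3)\simeq0.92237 .
\end{equation}
The inequalities $\lambda_0^2\le\Pi\le\lambda_0^2+(1-\lambda_0)^2$ and $\lambda_0\ge\Pi$ then give
\begin{equation}\label{lambdainf}
0.9595<\lim_{N\to\infty}\lambda_0<0.9605 .
\end{equation}
Even a fully three-dimensional condensate has $96\%$ of its weight in a single product state. For a cigar, the perturbative formula of~\cite{tacla13} falls below $\Pi_\infty$ near $N=5N_T$.

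\subsection{Bounds on the spatial entanglement for all atom numbers}

Our last results concern the exact GP ground state and involve no limit or small parameter. We prove in Appendix~\ref{ap:variational} that, \emph{for every atom number and every aspect ratio,}
\begin{align}
\lambda_0&\ge3^{3/2}\left(\frac{53+16\sqrt2}{144}\right)^{\!3}>\frac34&&\text{in harmonic traps},\label{ceilingH}\\
\lambda_0&\ge(2/e)^3&&\text{in convex traps},\label{ceilingC}\\
\sum_{n\ge k}\lambda_n&\le\frac{1+32\ln k}{k}\quad(k\ge1)&&\text{in convex traps}.\label{tail}
\end{align}
The number of bare transverse modes needed to represent $\psi$ to a given accuracy diverges with $N$. By Eq.~(\ref{tail}), the number of Schmidt modes needed depends on the accuracy alone. The same equation gives $\lambda_{2k}\le(1+32\ln k)/k^2$. The entanglement entropy $-\sum_n\lambda_n\ln\lambda_n$ is therefore bounded by one constant for all convex traps and all atom numbers.

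% =====================================================================
\section{Conclusion}

We have extended the Schmidt description of an anisotropic condensate from $N\ll N_T$ to the whole dimensional crossover, with proven error bounds. At strong anisotropy, the Schmidt spectrum of a harmonically trapped condensate is a function of one variable. It starts with the hierarchy~(\ref{hierarchy}) and ends at a limit with purity~(\ref{saturation}). The onset of three-dimensional behavior does create spatial entanglement, as Tacla and Caves argued, but the amount is bounded in every convex trap.

Our results are statements within mean-field theory, and the proofs require repulsive interactions and convex potentials. We have not optimized the constants or exponents in Eqs.~(\ref{main}) and~(\ref{uniform}). They establish uniform convergence, but they are too weak to be numerically useful at the aspect ratios simulated in~\cite{tacla13}. We also have not shown that the purity decreases monotonically with $N$. We conjecture that the constant in Eq.~(\ref{ceilingH}) can be raised to the limit~(\ref{lambdainf}), which would be the best possible value.

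\appendix

% =====================================================================
\section{Validity of the crossover state}\label{ap:validity}

We prove Eq.~(\ref{main}) by bounding the energy difference, then the growth of $\cM(\mu)$, and then the overlap.

\subsection{Energy}

The longitudinal kinetic energy of $\Psi$ can be infinite, so we smear the density with a wave packet, a device familiar from semiclassical energy bounds. Draw $(\bm\rho,\bm r)$ from $\Psi^2$ and, independently, $\bm r'$ from $\varphi_0^2$. For $0<\theta\le1/2$, let $p_\theta$ be the probability density of $(\bm\rho,(1-\theta)\bm r+\theta\bm r')$. We use $\sqrt{p_\theta}$ as a trial state for $\cE$.

As an average over $\bm r'$, $p_\theta$ is a mixture of translated, longitudinally compressed copies of $\Psi^2$. By convexity in the density, $\langle K\rangle$ is no larger than in $\Psi$, and the interaction energy is at most $(1-\theta)^{-d}\tilde g\bar\eta/2$. As an average over $\bm r$, $p_\theta$ is a mixture of product densities whose longitudinal factors are translates of $\varphi_0^2$ compressed by $\theta$. Its longitudinal kinetic energy is therefore at most $\theta^{-2}$ times that of $\varphi_0$. Convexity of $V_L$ gives $\langle V_L\rangle\le(1-\theta)\langle V_L\rangle_\Psi+\theta\langle V_L\rangle_{\varphi_0}$. Since $\tilde g\bar\eta\le\bar\mu$ and $(1-\theta)^{-d}-1\le6\theta$, we obtain
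\begin{equation}\label{energy}
\Delta\cE\le\varepsilon_L/\theta^2+3\theta\bar\mu .
\end{equation}
The choice $\theta=(\varepsilon_L/\bar\mu)^{1/3}=\delta^2/4$ gives $\Delta\cE\le\delta^2\bar\mu$ in the second case of Eq.~(\ref{delta}).

For harmonic $V_L$, use the density of $(\bm\rho,\bm r+\bm r')$ instead. Neither $\langle K\rangle$ nor the interaction energy increases, and the longitudinal kinetic energy is at most that of $\varphi_0$. Because $\bm r'$ has mean zero, $\langle V_L\rangle$ increases by exactly $\langle V_L\rangle_{\varphi_0}$. Thus $\Delta\cE\le\varepsilon_L=\delta^2\bar\mu$.

\subsection{Compressibility}

We first show that $\Psi$ is log-concave. Multiply the longitudinal kinetic term by $\kappa^2$. After a rescaling of $\bm r$, this is again a GP problem in a convex trap, so its ground state $\psi_\kappa$ is log-concave by fact~(i). The state $\Psi$ does not depend on $\kappa$, while $\varepsilon_L\to\min V_L=0$ as $\kappa\to0$. Equations~(\ref{coercive}) and~(\ref{energy}) then give $\psi_\kappa^2\to\Psi^2$ in $L^2$. A subsequence converges almost everywhere, so $\Psi^2$ agrees almost everywhere with a log-concave function. Since $\tilde g$ is arbitrary, so does $U_\mu^2$ for every $\mu>0$.

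Apply this to the auxiliary potential $V_L=|\bm r|$. By fact~(ii), the continuous function $m(\mu-|\bm r|)$ is log-concave for every $\mu$, so $m$ is log-concave. Now return to the given $V_L$. Because $m$ is also nondecreasing, $m(\mu-V_L(\bm r))$ is jointly log-concave in $(\mu,\bm r)$. By fact~(ii) again, $\cM$ is log-concave.

The function $U_\mu$ minimizes $\cF_\mu[f]=\int d^dr\,F_{\mu-V_L(\bm r)}[f(\cdot,\bm r)]$, and the minimum is $-\cP(\mu)$, where $\cP(\mu)=\frac12\int U_\mu^4$. Thus $\cP$ is a supremum of affine functions of $\mu$, with slope $\cM(\mu)$ at $\mu$, and
\begin{equation}\label{Pint}
\cP(\mu)=\int_0^\mu d\mu'\,\cM(\mu').
\end{equation}

Projecting Eq.~(\ref{transverse}) onto $\xi_0$ gives $\int\xi_0u_s^3=s\int\xi_0u_s$. Hence $\sup u_s^2\ge s$, and the essential supremum of $U_\mu^2$ is at least $\mu$. A log-concave function $n$ on $\mathbb R^3$ satisfies $n(\frac{\bm x+\bm x_0}{2})^2\ge n(\bm x)n(\bm x_0)$. Integrating over $\bm x$ gives $8\int n^2\ge n(\bm x_0)\int n$ for every $\bm x_0$. For $n=U_\mu^2$, this implies
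\begin{equation}\label{PM}
16\,\cP(\mu)\ge\mu\,\cM(\mu).
\end{equation}
At $\mu=\bar\mu$, this is the inequality $\tilde g\bar\eta\ge\bar\mu/8$.

Let $c>0$ be a one-sided derivative of $\ln\cM$ at $\mu$. Log-concavity gives $\cM(\mu')\le\cM(\mu)e^{-c(\mu-\mu')}$, so Eq.~(\ref{Pint}) gives $\cP(\mu)\le\cM(\mu)/c$. By Eq.~(\ref{PM}), $c\le16/\mu$. Integrating this bound, we find for $0<\tau<\mu$ that
\begin{equation}\label{growth}
\frac{\cM(\mu-\tau)}{\cM(\mu)}\ge\Big(1-\frac\tau\mu\Big)^{16}\ge1-\frac{16\tau}{\mu}.
\end{equation}

\subsection{Overlap}

Write $\Phi=\sqrt{\tilde g}\,\psi$, $U=U_{\bar\mu}$, and $f=\min(\Phi,U)$. The integrand of $\cF_{\bar\mu}$ is a local expression in the function and its gradient, so
\begin{equation}
\cF_{\bar\mu}[f]+\cF_{\bar\mu}[\max(\Phi,U)]=\cF_{\bar\mu}[\Phi]+\cF_{\bar\mu}[U].
\end{equation}
Since $U$ is the minimizer, $\cF_{\bar\mu}[f]\le\cF_{\bar\mu}[\Phi]\le\cF_{\bar\mu}[U]+\tilde g\,\Delta\cE$. On the other hand,
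\begin{align}
\cF_{\bar\mu}[f]+\tau\|f\|^2=\cF_{\bar\mu-\tau}[f]
&\ge\cF_{\bar\mu-\tau}[U_{\bar\mu-\tau}]\nonumber\\
&=\cF_{\bar\mu}[U_{\bar\mu-\tau}]+\tau\cM(\bar\mu-\tau)
\ge\cF_{\bar\mu}[U]+\tau\cM(\bar\mu-\tau).
\end{align}
Together these give $\|f\|^2\ge\cM(\bar\mu-\tau)-\tilde g\,\Delta\cE/\tau$. Using $\Phi U\ge f^2$ and Eq.~(\ref{growth}), we obtain
\begin{equation}
\braket{\psi}{\Psi}\ge1-\frac{16\tau}{\bar\mu}-\frac{\delta^2\bar\mu}{\tau}.
\end{equation}
The choice $\tau=\delta\bar\mu/4$ completes the proof of Eq.~(\ref{main}).

% =====================================================================
\section{Harmonic potentials}

\subsection{Expansion of the transverse ground state}\label{ap:series}

Take $V_T=\rho^2/2$ and $\eta_T=\int\xi_0^4$. Let $R$ be the inverse of $K$ on the orthogonal complement of $\xi_0$, with $R\xi_0=0$. For $u_s=\sqrt s\,w$, Eq.~(\ref{transverse}) reads $Kw=s(w-w^3)$. With $w=\alpha\xi_0+v$ and $v\perp\xi_0$, it is equivalent to
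\begin{equation}\label{LS}
\alpha-\braket{\xi_0}{w^3}=0,\qquad v-sR(w-w^3)=0 .
\end{equation}
The left sides are continuous polynomial maps when $v$ lies in the operator domain of $K$, which embeds in $L^2\cap L^\infty$. At $s=0$ there is the solution $\alpha=\eta_T^{-1/2}$, $v=0$. The derivative with respect to $(\alpha,v)$ at this solution is triangular, with diagonal blocks $-2$ and the identity. The analytic implicit function theorem thus gives a convergent series $w=\sum_js^jw_j$.

This $w$ is an eigenfunction of $K+sw^2$ with eigenvalue $s$. For $s>0$, the second eigenvalue of that operator is at least 1. For small $s>0$, therefore, $w$ is its ground state and is positive. Uniqueness of positive solutions proves Eq.~(\ref{series}).

To prove linear independence, let $\mathcal C$ be the algebra of smooth functions that are polynomially bounded together with all their derivatives. Mehler's formula states that
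\begin{equation}
\big(e^{-\tau K}\xi_0f\big)(\bm\rho)=\xi_0(\bm\rho)\int d^D\!\rho'\,\xi_0^2(\bm\rho')\,
f\big(e^{-\tau}\bm\rho+\sqrt{1-e^{-2\tau}}\,\bm\rho'\big).
\end{equation}
For $f\in\mathcal C$, subtract $\int\xi_0^2f$ from the integral on the right. The difference and each of its derivatives are bounded by $e^{-\tau}$ times a polynomial in $|\bm\rho|$. Integration over $\tau$ shows that $R$ maps $\xi_0\mathcal C$ into itself. By Eq.~(\ref{LS}) and induction, every $w_j$ lies in $\xi_0\mathcal C$.

It follows that the coefficients of $w^3$ lie in $\xi_0^3\mathcal C$, a space that $K$ preserves. Modulo this space, $Kw_j\equiv w_{j-1}$ and $Kw_0=0$. Hence $K^nw_n\equiv w_0$, while $K^nw_j\equiv0$ for $j<n$. If $w_n$ were a combination of $w_0,\dots,w_{n-1}$, then $w_0$ would lie in $\xi_0^3\mathcal C$. This is impossible, since $\xi_0^{-2}\propto e^{\rho^2}$ is not polynomially bounded.

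For explicit values, write $w=\alpha(s)(\xi_0+sv_1+s^2v_2+\cdots)$ with $v_j\perp\xi_0$. Equation~(\ref{LS}) gives
\begin{equation}
v_1=-R\xi_0^3/\eta_T,\qquad v_2=Rv_1-3R(\xi_0^2v_1)/\eta_T+{\rm const}\times v_1 .
\end{equation}
Then $\gamma_1=\|v_1\|^2$ and $\gamma_2=\min_c\|v_2-cv_1\|^2$. For a cigar, the radial Laguerre modes obey $K\xi_n=2n\xi_n$ and $\langle\xi_n|\xi_0^2|\xi_j\rangle=\eta_T\binom{n+j}{j}2^{-n-j}$. The components of $v_1$ are thus $-2^{-n}/2n$. Up to a multiple of $v_1$, those of $v_2$ are $\beta_n2^{-n}/2n$, where
\begin{equation}
\beta_n=\frac32\sum_{j=1}^\infty\binom{n+j}{j}\frac{4^{-j}}{j}-\frac1{2n}
=\frac32\bigg[\ln\frac43+\sum_{j=1}^n\frac{(4/3)^j-1}{j}\bigg]-\frac1{2n}.
\end{equation}
Therefore
\begin{equation}
\gamma_1=\tfrac14{\rm Li}_2(1/4),\qquad
\gamma_2=\min_c\sum_{n=1}^\infty\frac{(\beta_n-c)^2}{4^{n+1}n^2}\simeq4.1\times10^{-3}.
\end{equation}

\subsection{Purity of the three-dimensional Thomas-Fermi state}\label{ap:purity}

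Let $\mathcal T[f]=\int(Vf^2+\tilde gf^4/2)$. For normalized $f$,
\begin{equation}
\mathcal T[f]-\mathcal T[\psi_{\rm TF}]=\int(V-\mu_{\rm TF})_+f^2+\frac{\tilde g}{2}\|f^2-\psi_{\rm TF}^2\|^2 .
\end{equation}
Smearing $\psi_{\rm TF}^2$ with $\xi_0^2\varphi_0^2$, as in Appendix~\ref{ap:validity}, gives $\cE[\psi]+E_0\le\mathcal T[\psi_{\rm TF}]+E_0+\varepsilon_L$. The left side is at least $\mathcal T[f]$ for both $f=\psi$ and $f=\Psi$. In both cases, then, $\|f^2-\psi_{\rm TF}^2\|^2\le2(E_0+\varepsilon_L)/\tilde g$. We also have $1-\braket{f}{\psi_{\rm TF}}\le\int(\psi_{\rm TF}^2-f^2)_+$, and the support of $\psi_{\rm TF}$ has volume $5\tilde g/2\mu_{\rm TF}$. The Cauchy-Schwarz inequality gives Eq.~(\ref{TFbound}). By Eq.~(\ref{mirsky}), $\Pi$ and $\bar\Pi$ converge to the purity of $\psi_{\rm TF}$.

After rescaling, $\psi_{\rm TF}^2=(15/8\pi)(1-\varrho^2-z^2)_+$, where $\varrho$ is the cylindrical radius. Set $z=\sin\vartheta$ and $c=\cos\vartheta$, and likewise for primed variables. The axial density matrix is $\frac{15}{8}I(z,z')$, with
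\begin{equation}
I=\int_0^{\min(c^2,c'^2)}\!dx\,\sqrt{(c^2-x)(c'^2-x)}
=\frac{cc'(c^2+c'^2)}{4}-\frac{(c^2-c'^2)^2}{8}\ln\frac{c+c'}{|c-c'|}.
\end{equation}
Thus $\Pi_\infty=(15/8)^2\int dz\,dz'\,I^2$.

The integral is four times its value over the region $\vartheta\pm\vartheta'>0$. In that region, set $\cos(\vartheta\pm\vartheta')=\tanh a_\pm$, $\Lambda=a_++a_-$, and $Q=1/(\cosh a_+\cosh a_-)$. The region becomes $\Lambda>0$, and
\begin{equation}
2cc'=Q\sinh\Lambda,\qquad c^2+c'^2=Q\cosh\Lambda,\qquad dz\,dz'=\tfrac14Q^2\sinh\Lambda\;da_+\,da_- .
\end{equation}
Consequently $I=\frac18Q^2(\sinh\Lambda\cosh\Lambda-\Lambda)$. Introduce
\begin{equation}
X=\cosh\Lambda,\qquad y(X)=\frac{\Lambda}{\sinh\Lambda},\qquad B(X)=(\sinh\Lambda\cosh\Lambda-\Lambda)^2 .
\end{equation}
With $\nu=a_+-a_-$, we have $Q=2/(X+\cosh\nu)$ and $\int_0^\infty d\nu/(X+\cosh\nu)=y(X)$. Therefore
\begin{equation}
\int dz\,dz'\,I^2=\int_1^\infty dX\,B\int_0^\infty\frac{d\nu}{(X+\cosh\nu)^6}
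=-\frac1{120}\int_1^\infty dX\,B\,y^{(5)} .
\end{equation}

The function $y$ satisfies $(X^2-1)y'+Xy=1$, and hence
\begin{equation}\label{ode}
(X^2-1)y''+3Xy'+y=0,\qquad y(1)=1,\quad y'(1)=-\tfrac13,\quad y''(1)=\tfrac4{15}.
\end{equation}
Differentiating $B$ gives $B'=4(X^2-1)(X-y)$ and $B''=12X^2-8-4Xy$. At $X=1$, then, $B=B'=B''=0$, $B'''=64/3$, and $B^{(4)}=128/5$. Also, $B^{(5)}=-4(3y''+Xy''')$. We integrate by parts five times; the boundary terms at infinity are $O(X^{-1}\ln X)$ and vanish. With $Y_1=\int_1^\infty y'^2\,dX$, further integrations by parts give $\int_1^\infty y(3y''+Xy''')\,dX=\frac{41}{90}-\frac32Y_1$. The result is
\begin{equation}
-\int_1^\infty dX\,B\,y^{(5)}=\frac{64}{9}+\frac{128}{5}-4\Big(\frac{41}{90}-\frac32Y_1\Big)=\frac{278}{9}+6Y_1 .
\end{equation}

To find $Y_1$, let $Y_2=\int_1^\infty X^2y'^2\,dX$ and
\begin{equation}
Y_0=\int_1^\infty dX\,y^2=\int_0^\infty\frac{\Lambda^2\,d\Lambda}{\sinh\Lambda}=\frac72\zeta(3).
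\end{equation}
Multiplying Eq.~(\ref{ode}) by $Xy'$ and integrating gives $3Y_2+Y_1=1+Y_0$. Multiplying it by $y$ instead gives $2(Y_2-Y_1)=Y_0-1$. Hence $Y_1=(5-Y_0)/8$, and
\begin{equation}
\Pi_\infty=\frac{15}{512}\Big(\frac{1247}{36}-\frac{21}{8}\zeta(3)\Big),
\end{equation}
which is Eq.~(\ref{saturation}).

% =====================================================================
\section{Variational bounds on the entanglement}\label{ap:variational}

Let $p=\psi^2$. Suppose that a trial density has the same potential energy as $p$ and no more kinetic energy. Since $\psi$ is the minimizer, the trial density must have at least as much interaction energy. The coupling $\tilde g$ cancels from this comparison, which is why the resulting bounds hold for all $N$.

\subsection{Gaussian trial density}

In a harmonic trap, let $G$ be the centered Gaussian density, factorized along the principal axes, with the same second moments $\langle x_i^2\rangle$ as $p$. It has the same potential energy as $p$ and, by the uncertainty relation, no more kinetic energy. By fact~(iii), the same is true of $p+\theta(G-p)$ for $0\le\theta\le1$. Thus $\int[p+\theta(G-p)]^2\ge\int p^2$. Letting $\theta\to0$ gives
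\begin{equation}\label{gauss}
\int pG\ge\int p^2 .
\end{equation}
By the Cauchy-Schwarz inequality, this also implies $\int p^2\le\int G^2$.

Rescale the axes so that $\langle x_i^2\rangle=1$. This changes neither these inequalities nor $\lambda_0$. Set $t=e^{-|\bm x|^2/4}$ and $S=(2\pi)^{3/2}\int p^2$. Then
\begin{equation}\label{moments}
\int p\,t^2\ge S,\qquad S\le2^{-3/2},\qquad\int p\ln t=-\frac34 .
\end{equation}
We use the elementary inequality
\begin{equation}\label{elementary}
t\ge\frac59+\frac49t^2+\frac14\ln t,\qquad0<t\le1 .
\end{equation}
To check it, note that the difference of the two sides has derivative $-\frac{8}{9t}(t-\frac38)(t-\frac34)$. Its minimum is therefore at $t=3/8$ or at $t=1$, where its values are $\frac14\ln\frac83-\frac{35}{144}>0$ and $0$. Equations~(\ref{moments}) and~(\ref{elementary}) give $\int p\,t\ge(53+64S)/144$.

The function $t^{3/2}$ is a product, with squared norm $(4\pi/3)^{3/2}$. H\"older's inequality gives $\int p\,t\le(\int t^{3/2}\psi)^{2/3}(\int p^2)^{1/3}$. Hence
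\begin{equation}
\lambda_0\ge\frac{(\int t^{3/2}\psi)^2}{(4\pi/3)^{3/2}}\ge\Big(\frac32\Big)^{3/2}\frac{(53+64S)^3}{144^3\,S}.
\end{equation}
The right side decreases for $S<53/128$, and $2^{-3/2}<53/128$. Setting $S=2^{-3/2}$ gives Eq.~(\ref{ceilingH}), whose constant is $0.7527\ldots$.

\subsection{Product trial density}

In a general convex trap, let $p_\otimes=p_T(\bm\rho)p_L(\bm r)$ be the product of the marginals of $p$. It has the same potential energy as $p$ and, by fact~(iii), no more kinetic energy. Thus
\begin{equation}\label{product}
\int p^2\le\int p_\otimes^2=\int p_T^2\int p_L^2 .
\end{equation}
Write $H(p)=-\int p\ln p$, and note that $\int p\ln p_\otimes=-H(p_\otimes)$. Two applications of Jensen's inequality, followed by Eq.~(\ref{product}), give
\begin{equation}
\ln\lambda_0\ge2\ln\int\sqrt{p\,p_\otimes}\ge H(p)-H(p_\otimes)\ge-\ln\int p_\otimes^2-H(p_\otimes).
\end{equation}

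The last expression is bounded by a known entropy comparison for log-concave densities~\cite{fmw}, whose short proof we recall. By facts~(i) and~(ii), $p_\otimes$ is log-concave. Then $p_\otimes(\bm x/\alpha)^\alpha$ is jointly log-concave in $\bm x$ and $\alpha>0$, so $\ln(\alpha^3\int p_\otimes^\alpha)$ is concave in $\alpha$. At $\alpha=1$ this function vanishes and has slope $3-H(p_\otimes)$. Its value at $\alpha=2$ therefore obeys $\ln(8\int p_\otimes^2)\le3-H(p_\otimes)$. This gives $\ln\lambda_0\ge3\ln2-3$, which is Eq.~(\ref{ceilingC}).

\subsection{Tail of the Schmidt spectrum}

One side of the bipartition is one-dimensional. Call its coordinate $z$, call the other two coordinates $\bm y$, and denote the marginals by $p_1(z)$ and $p_2(\bm y)$. Let $p_1$ attain its maximum value $1/\ell$ at $z_0$. For each $\bm y$, let $p(\bm y,\cdot)$ attain its maximum $p_*(\bm y)$ at $z_{\bm y}$.

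We use a section-projection estimate of the Rogers-Shephard type~\cite{rogers}. Log-concavity gives
\begin{equation}
p\Big(\frac{\bm y+\bm y_0}{2},\frac{z_{\bm y}+z}{2}\Big)^2\ge p_*(\bm y)\,p(\bm y_0,z).
\end{equation}
Integrating over $z$ and then over $\bm y$, we find $8\int p^2\ge p_2(\bm y_0)\int p_*$ for every $\bm y_0$. Equation~(\ref{product}) implies $\int p^2\le(\sup p_2)/\ell$. Hence $\int p_*\le8/\ell$.

For $k\ge2$, divide the interval $|z-z_0|\le T$ into $k$ equal cells. In each cell, replace $\psi(\bm y,z)$ by its minimum over $z$ in that cell, and outside the interval replace it by zero. The result is a sum of $k$ products. In a cell, $(\psi-\min\psi)^2\le\max p-\min p$. Since $p(\bm y,\cdot)$ is unimodal, these oscillations add up to at most $2p_*(\bm y)$. The cells therefore contribute at most $(2T/k)(16/\ell)$ to the squared error.

By fact~(ii), the tail $\int_{z_0+T}^\infty p_1$ is log-concave in $T$. Its logarithmic derivative at $T=0$ is at most $-1/\ell$, and the same holds for the left tail. The weight outside the interval is thus at most $e^{-T/\ell}$, and
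\begin{equation}
\sum_{n\ge k}\lambda_n\le\frac{32T}{k\ell}+e^{-T/\ell}.
\end{equation}
The choice $T=\ell\ln k$ gives Eq.~(\ref{tail}). The case $k=1$ is trivial.

% =====================================================================
\end{document}
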